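# Vertex algebroids without transitivity or smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebotarov computed the obstruction to extending a transitive Lie algebroid on a smooth variety to a vertex algebroid. We extend his formula to arbitrary Lie algebroids on embedded local complete intersections, reduced or not. We also extend it to Lie algebroids with a finite locally free resolution on arbitrary schemes. If both hypotheses are dropped, even local existence can fail. We deduce necessary and sufficient conditions for existence on singular projective varieties and for singular foliations.

## 1. Previous results

Let $X$ be a smooth complex variety, $L$ a transitive Lie algebroid, and $\kappa$ an invariant form on the kernel of its anchor. Chebotarov [Ch, Theorem 1.1] proved that the stack of vertex extensions of $(L,\kappa)$, when locally nonempty, has class
$$\mathrm{ch}_2(\Omega^1_X)-\tfrac12p_1(L,\kappa)\in\mathbb H^2(X,\Omega^2\to\Omega^{3,cl}).\tag{1}$$
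The case $L=T_X$ is due to Gorbounov, Malikov and Schechtman [GMS]. The second term is Bressler's class of the stack of Courant extensions [Br].

Outside this setting, the following is known.

* Action algebroids always have vertex extensions [GMS, 1.11].
* Beilinson and Drinfeld [BD, §3.9] describe chiral extensions of locally free Lie\* algebroids by Tate structures.
* Malikov constructed vertex algebroids over Veronese rings [M1], and classified homotopy chiral algebroids over polynomial dg algebras [M2]. Malikov and Schechtman constructed a derived chiral de Rham complex of a local complete intersection (l.c.i.) [MS].
* Butson and Nair [BN] give an order-by-order obstruction theory for quantizing vertex Poisson algebras. They identify the obstruction groups for affine symplectic varieties.

To my knowledge, no general existence theorem or analogue of (1) was known when neither $L$ nor $\Omega^1_X$ is locally free. Theorem A below provides both. Its special case of smooth $X$ can also be reached by Chebotarov's method, and its special case of locally free $L$ parallels [BD].

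The strategy of passing through a Courant extension of an Atiyah algebroid comes from [BD, Br]. On smooth varieties, Pym and Safronov attach $\mathrm{ch}_2$-twisted Courant algebroids to suitable perfect complexes and to smooth codimension-two cycles [PS, §5.4]. The new ingredients here are a version for complexes on singular schemes (Proposition 3 and §5), and a closed formula, (7), that turns it into a vertex algebroid.

## 2. Definitions and results

Let $k$ be a commutative ring containing $1/2$, and let $X$ be a $k$-scheme. Write $\Omega^p$ for Kähler forms and $T$ for derivations. Vector bundles have finite rank. A Lie algebroid $\pi:L\to T$ is not assumed transitive, locally free or coherent. For $x\in L$, the symbols $x(f)$, $\iota_x$ and $\mathcal L_x$ refer to $\pi(x)$.

### Extensions

A *pair* $(L,\Omega)$ consists of a Lie algebroid and a quotient module $\Omega=\Omega^1/J$ such that $\mathcal L_xJ\subset J$ and $\iota_xJ=0$ for all $x\in L$.

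An *extension of weight $c\in k$* is an exact sequence of sheaves of $k$-modules
$$0\to\Omega\to V\to L\to0$$
with three $k$-bilinear operations: a product $*:\mathcal O\times V\to V$ and a bracket, both lifting those of $L$, and a symmetric $\mathcal O$-valued pairing. For $\omega\in\Omega$, the axioms are:

* **(E1)** $1*v=v$ and $f*(g*v)-(fg)*v=c\,(v(f)\,dg+v(g)\,df)$.
* **(E2)** $\langle f*v,w\rangle=f\langle v,w\rangle-c\,v(w(f))$.
* **(E3)** $[v,f*w]=v(f)*w+f*[v,w]$.
* **(E4)** $[u,-]$ is a derivation of the bracket and of the pairing, and $[v,w]+[w,v]=d\langle v,w\rangle$.
* **(E5)** $f*\omega=f\omega$, $\ [v,\omega]=\mathcal L_v\omega$, and $\langle v,\omega\rangle=\iota_v\omega$.

Morphisms preserve the operations and induce the identity on $\Omega$ and $L$. Weight $1$ gives the stack $\mathsf V$ of *vertex extensions*. Weight $0$ gives the stack $\mathsf C$ of *Courant extensions*.

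Every vertex algebroid in the sense of [Br, Ch] is a vertex extension of a pair, with $\Omega=\mathcal O*\partial\mathcal O$. A vertex extension of $(T,\Omega^1)$ is an *exact vertex algebroid*. On smooth varieties these are equivalent to sheaves of chiral differential operators.

An extension induces an invariant $\mathcal O$-bilinear form on $\mathfrak g=\ker\pi$. Let $\mathsf V^\kappa$ and $\mathsf C^\kappa$ be the substacks on which this form is $\kappa$.

### Sums and twists

The following operations are standard [Br, Ch] and use neither smoothness nor transitivity.

The Baer sum $V\boxplus V'=(V\times_LV')/\{(\omega,-\omega)\}$ has componentwise product and bracket, and the sum of the two pairings. Weights add. For $t\in k^\times$, define $tV$ by multiplying the pairing by $t$ and the inclusion of $\Omega$ by $t^{-1}$. It has weight $tc$. The diagonal identifies $V\boxplus(-V)$ with the split Courant extension $L\oplus\Omega$, which is the unit for $\boxplus$.

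For a closed $3$-form $H$, let $V_H$ be $V$ with bracket $[v,w]+\iota_w\iota_vH$. For a $2$-form $B$, put $e^B(v)=v-\iota_vB$. The Cartan identity
$$\mathcal L_x\iota_y-\iota_yd\,\iota_x-\iota_{[x,y]}=\iota_y\iota_xd\tag{2}$$
shows that $V_H$ is an extension and that $e^B:V\to V_{dB}$ is an isomorphism.

Let $\mathcal B=[\Omega^2\to\Omega^{3,cl}]$, in degrees $0,1$. Let $z=(H_{ij},B_{ijk})$ be a Čech $2$-cocycle of $\mathcal B$ on a cover $\{U_i\}$. A *$z$-twisted extension* consists of extensions $V_i$ on $U_i$ and isomorphisms
$$\Phi_{ij}:V_i\to(V_j)_{H_{ij}},\qquad\Phi_{jk}\Phi_{ij}=e^{B_{ijk}}\Phi_{ik}.$$
Twists add under $\boxplus$, and $V\mapsto tV$ multiplies them by $t$. A $0$-twisted extension is just a global extension.

### Classes

Baer sum makes $\mathsf C$ and $\mathsf C^0$ strictly commutative Picard stacks. By [De, 1.4] they correspond to two-term complexes $\mathcal C$ and $\mathcal C_0$, which we place in degrees $0,1$. Their torsors are classified by $\mathbb H^2$, and a torsor has a global object exactly when its class vanishes [Bn]. If locally nonempty, $\mathsf V$ is a $\mathsf C$-torsor, and $\mathsf V^\kappa$ and $\mathsf C^\kappa$ are $\mathsf C^0$-torsors.

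Twisting the split extension defines morphisms $\mathcal B\to\mathcal C_0\to\mathcal C$. We write $\pi^*$ for either induced map out of $\mathbb H^2(X,\mathcal B)$. By construction, a torsor containing a $z$-twisted object has class $\pi^*[z]$.

Let $E$ be a bounded complex of vector bundles. Choose local graded frames, with transition matrices satisfying $g_{ik}=g_{jk}g_{ij}$. With $\operatorname{str}$ the supertrace, put
$$H_g=\tfrac16\operatorname{str}\big((g^{-1}dg)^3\big),\qquad B_{g,g'}=\tfrac12\operatorname{str}(g^{-1}dg\wedge dg'\,g'^{-1}).$$
By cyclic symmetry $\frac13\operatorname{tr}(\theta^3)$ has integer coefficients in the entries of $\theta$, so only $1/2$ is needed. Then
$$z(E)=(H_{g_{ij}},B_{g_{jk},g_{ij}})$$
is the cocycle of [GMS, I.3], and its class is $\mathrm{ch}_2(E)\in\mathbb H^2(X,\mathcal B)$. On a smooth complex variety, its images in $H^2(X,\Omega^2)$ and $H^4(X,\mathbb C)$ are the usual $\mathrm{ch}_2$, up to a fixed nonzero normalization [GMS, 7.10; Br, Appendix].

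### Results

**Theorem A.** *Let $(L,\Omega)$ be a pair on $X$. Assume one of the following.*

* **(a)** *$X$ is a closed subscheme of a smooth $k$-scheme $Y$, and its conormal sheaf $I/I^2$ is a vector bundle. The algebroid $L$ is arbitrary. Put $E=\mathbb T_X=[T_Y|_X\to(I/I^2)^*]$, in degrees $0,1$, and $\kappa_E=0$.*
* **(b)** *$L$ has a finite resolution $E$ by vector bundles. The scheme $X$ is arbitrary. For $x,y\in\mathfrak g$ put $\kappa_E(x,y)=\operatorname{str}(\mathrm{ad}_x\mathrm{ad}_y)$, using local lifts to $E$.*

*Then:*

1. *Vertex extensions of $(L,\Omega)$ exist Zariski locally.*
2. *The groupoid of vertex extensions on $X$ is equivalent to the groupoid of $(-z(E))$-twisted Courant extensions. The form $\kappa$ corresponds to $\kappa+\kappa_E$.*
3. *A global vertex extension exists if and only if $\pi^*\mathrm{ch}_2(E)=0$ in $\mathbb H^2(X,\mathcal C)$.*
4. *$\mathsf V^\kappa$ is locally nonempty if and only if $\mathsf C^{\kappa+\kappa_E}$ is, and then*
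$$\operatorname{cl}(\mathsf V^\kappa)=\pi^*\mathrm{ch}_2(E)+\operatorname{cl}(\mathsf C^{\kappa+\kappa_E})\quad\text{in }\mathbb H^2(X,\mathcal C_0).\tag{3}$$

Case (a) includes all smooth schemes and all quasi-projective l.c.i. schemes over a field. In Chebotarov's setting, take $Y=X$. Bressler's results give $\mathcal C_0\simeq\mathcal B$ and $\operatorname{cl}(\mathsf C^\kappa)=-\frac12p_1(L,\kappa)$, so (3) becomes (1).

The next two theorems evaluate the obstruction. In them and in Proposition D, $k=\mathbb C$.

**Theorem B.**

1. *Every complete intersection scheme in $\mathbb P^N$ whose degrees satisfy $\sum d_a^2=N+1$ has an exact vertex algebroid. For normal complete intersections of dimension at least $2$, this condition is also necessary.*
2. *A normal projective l.c.i. surface has an exact vertex algebroid if and only if $K_X^2=8\chi(\mathcal O_X)$.*

**Theorem C.** *Let $X$ be a smooth projective variety and $L\subset T$ a coherent subsheaf closed under the bracket. Put $Z=\operatorname{supp}(T/L)$.*

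1. *Suppose $\operatorname{codim}Z\ge2$. Then $(L,\Omega^1)$ has a vertex extension if and only if $\mathrm{ch}_2(T)\in H^4(X,\mathbb C)$ is a linear combination of the classes of the codimension-two components of $Z$.*
2. *Suppose $X=\mathbb P^n$ with $n\ge2$. Then $(L,\Omega^1)$ has a vertex extension if and only if $Z$ has a component of codimension at most $2$.*

**Proposition D.** *Theorem A(1) fails if both (a) and (b) are dropped. There is no vertex algebroid with Lie algebroid $T$ on $\operatorname{Spec}\mathbb C[s,t]/(s,t)^2$. Nor is there one near the vertex of the normal Gorenstein variety of $3\times3$ matrices of rank at most one.*

## 3. The Courant algebroid of a complex

On a singular scheme, a $1$-form is not determined by its values on vector fields. We therefore carry out all computations in $\Omega^1$ itself.

### The standard model

First let $E=\bigoplus E^n$ be a graded vector bundle with a frame. Let $\mathfrak m$ be its sheaf of degree-zero endomorphisms, and put $(a|b)=-\operatorname{str}(ab)$. On the $\mathcal O$-module $S=T\oplus\mathfrak m\oplus\Omega^1$ define, as in [Br],
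$$\langle(x,a,\alpha),(y,b,\beta)\rangle=\iota_x\beta+\iota_y\alpha+(a|b),$$
$$[(x,a,\alpha),(y,b,\beta)]=\big([x,y],\ xb-ya+[a,b],\ \mathcal L_x\beta-\iota_yd\alpha+(da|b)\big).$$
Derivations act entrywise on matrices. An element $u=(x,a,\alpha)$ acts on columns by $ue=xe+ae$, and on rows by $u\varphi=x\varphi-\varphi a$. For $\varphi\in(E^n)^*$ and $e\in E^n$, put
$$r(\varphi,e)=\big(0,\,-e\varphi,\,(-1)^n\varphi\,de\big).$$

**Lemma 1.** *$S$ is a Courant extension of $(T\ltimes\mathfrak m,\Omega^1)$, and*
$$r(f\varphi,e)=f\,r(\varphi,e),\qquad r(\varphi,fe)=f\,r(\varphi,e)+(-1)^n\varphi(e)\,df,\tag{R1}$$
$$\langle r(\varphi,e),u\rangle=(-1)^n\varphi(ue),\tag{R2}$$
$$[u,r(\varphi,e)]=r(u\varphi,e)+r(\varphi,ue).\tag{R3}$$

*Proof.* The only axiom that is not immediate is the derivation property in (E4). For $u=(x,0,0)$ it is the naturality of the formulas under Lie derivative. For $u=(0,0,\alpha)$ it follows from (2) applied to $d\alpha$.

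For $u=(0,a,0)$, invariance of the pairing reduces to invariance of $(\,|\,)$. The form component of the Leibniz identity on $(y,b,\beta)$ and $(y',b',\beta')$ reads
$$(da\,|\,yb'-y'b+[b,b'])=-\iota_{y'}d(da|b)+(d([a,b]-ya)\,|\,b')+\mathcal L_y(da|b')+(db\,|\,[a,b']-y'a).$$
It follows from invariance and $\iota_{y'}d(da|b)=(da|y'b)-(y'a|db)$.

Identities (R1) and (R2) follow from the definitions and $\operatorname{str}(e\varphi a)=(-1)^n\varphi ae$. Both sides of (R3) have matrix component $-x(e\varphi)-[a,e\varphi]$ and form component
$$(-1)^n\big((x\varphi)\,de+\varphi\,d(xe)+\varphi\,(da)\,e\big).\qquad\blacksquare$$

For invertible $g\in\mathfrak m$, put $\theta=g^{-1}dg$ and $\theta_x=\iota_x\theta$. Define
$$\Phi_g(x,a,\alpha)=\big(x,\ g(a-\theta_x)g^{-1},\ \alpha+(a|\theta)-\tfrac12(\theta_x|\theta)\big).$$

**Lemma 2.** *$\Phi_g:S\to S_{H_g}$ is an isomorphism of Courant algebroids covering conjugation by $g$. Moreover,*
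$$\Phi_g\,r(\varphi,e)=r(\varphi g^{-1},ge),\qquad\Phi_g\Phi_{g'}=e^{B_{g,g'}}\Phi_{gg'}.\tag{4}$$

*Proof.* Substitution shows that $\Phi_g$ is an $\mathcal O$-linear isometry, that $(\Phi_gu)(ge)=g(ue)$, and that the first identity in (4) holds.

The defect $[\Phi_gu,\Phi_gv]-\Phi_g[u,v]$ is therefore $\Omega^1$-valued, skew-symmetric and $\mathcal O$-bilinear. It vanishes for $v\in\Omega^1$, and by (R3) for $v=r(\varphi,e)$. These elements span $\mathfrak m\oplus\Omega^1$, so it remains to take $u=(x,0,0)$ and $v=(y,0,0)$.

Put $\mu_x=(\theta_x|\theta)$, $p=(d\theta_x|\theta_y)$ and $t=([\theta_x,\theta_y]\,|\,\theta)$. The Maurer–Cartan equation $\iota_xd\theta=[\theta,\theta_x]$ gives
$$\mathcal L_x\mu_y=(x\theta_y|\theta)+p+t,\qquad\iota_yd\mu_x=(y\theta_x|\theta)-p-t.$$
Also $(d(g\theta_xg^{-1})\,|\,g\theta_yg^{-1})=p+t$. Hence the form component of $[\Phi_gu,\Phi_gv]$ is
$$-\tfrac12\mathcal L_x\mu_y+\tfrac12\iota_yd\mu_x+p+t=-\tfrac12(x\theta_y-y\theta_x\,|\,\theta)=-\tfrac12\mu_{[x,y]}+\tfrac12t.$$
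The defect is thus $\frac12t=-\iota_y\iota_xH_g$, as required.

The first identity in (4) implies the second on $\mathfrak m\oplus\Omega^1$. Put $\theta'=g'^{-1}dg'$ and $\eta=g'^{-1}\theta g'$, so that $(gg')^{-1}d(gg')=\eta+\theta'$. Then
$$(\Phi_g\Phi_{g'}-\Phi_{gg'})(x,0,0)=\tfrac12(\eta_x|\theta')-\tfrac12(\theta'_x|\eta)=-\iota_xB_{g,g'}.\qquad\blacksquare$$

### Passing to cohomology

Now let $(E,\delta)$ be a bounded complex of vector bundles. Consider pairs $(x,P)$, where $x\in T$ and $P$ is a $k$-linear chain endomorphism with $P(fe)=fPe+x(f)e$. Let $\operatorname{At}(E)$ be the quotient of the sheaf of such pairs by the pairs $(0,\delta h+h\delta)$, where $h$ is $\mathcal O$-linear of degree $-1$.

This is a Lie algebroid. It acts on $\mathcal H^0(E)$ and $\mathcal H^0(E^\vee)$. Classes $e\in\mathcal H^0(E)$ and $\varphi\in\mathcal H^0(E^\vee)$ give a well-defined element $e\varphi\in\operatorname{At}(E)$.

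Call $E$ *admissible* if, in local frames, every $\mathcal O$-linear $h$ of degree $-1$ satisfies
$$\delta h+h\delta=0\ \Longrightarrow\ \operatorname{str}(d\delta\cdot h)=0\ \text{ in }\Omega^1.\tag{5}$$

**Proposition 3.** *If $E$ is admissible, $(\operatorname{At}(E),\Omega^1)$ has a $z(E)$-twisted Courant extension $(Q_i,\Phi_{ij})$. It carries $k$-bilinear maps*
$$r:\mathcal H^0(E^\vee)\times\mathcal H^0(E)\to Q_i$$
*that lift $-e\varphi$, satisfy (R1)–(R3) with $n=0$, and are preserved by the $\Phi_{ij}$.*

*Proof.* Fix a frame. Let $S^\delta\subset S$ be the subalgebroid of elements whose action on $E$ commutes with $\delta$. For $h$ of degree $-1$, put
$$\nu(h)=\big(0,\,-\delta h-h\delta,\,\operatorname{str}(d\delta\cdot h)\big)\in S^\delta.$$
The map $\nu$ is $\mathcal O$-linear. For $e\in E^n$ and $\psi\in(E^{n+1})^*$, the definition of $r$ gives
$$\nu(e\psi)=r(\psi,\delta e)+r(\psi\delta,e).\tag{6}$$
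For $u\in S^\delta$, identities (R2) and (R3) now give
$$\langle\nu(e\psi),u\rangle=(-1)^{n+1}\psi(u\delta e)+(-1)^n\psi(\delta ue)=0,$$
$$[u,\nu(e\psi)]=\nu((ue)\psi)+\nu(e(u\psi)).$$
So $\operatorname{im}\nu$ is a left ideal of $S^\delta$ contained in the radical of the pairing. By (E4) it is a two-sided ideal. By (5) it meets $\Omega^1$ in zero. Therefore $Q=S^\delta/\operatorname{im}\nu$ is a Courant extension of $(\operatorname{At}(E),\Omega^1)$.

If $e$ and $\varphi$ are degree-zero cocycles, then $r(\varphi,e)\in S^\delta$. If moreover one of them is a coboundary, then $r(\varphi,e)\in\operatorname{im}\nu$ by (6). Thus $r$ descends to cohomology.

Finally, (4) and (6) show that a change of frame $\Phi_g$ carries $S^\delta$, $\nu$ and $r$ to their counterparts for $g\delta g^{-1}$. In particular, (5) is independent of the frame. The maps $\Phi_{g_{ij}}$ give the required gluing. ∎

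## 4. From Courant to vertex

An *adjoint complex* for $L$ is an admissible complex $E$ with the following data:

* $\mathcal O$-linear maps $L\to\mathcal H^0(E)$, $x\mapsto e_x$, and $\Omega^1\to\mathcal H^0(E^\vee)$, $\omega\mapsto\varphi_\omega$;
* a $k$-linear Lie algebra map $\ell:L\to\operatorname{At}(E)$ compatible with the anchors.

They must satisfy:

* **(A1)** $\varphi_\omega(e_x)=\iota_x\omega$.
* **(A2)** $\ell_xe_y=e_{[x,y]}$ and $\ell_x\varphi_\omega=\varphi_{\mathcal L_x\omega}$.
* **(A3)** $\ell_{fx}=f\ell_x-e_x\varphi_{df}$.

**Proposition 4.** *If $L$ has an adjoint complex $E$, then every pair $(L,\Omega)$ has a $z(E)$-twisted vertex extension $D$. Its form on $\mathfrak g$ is $-\operatorname{str}(\ell_x\ell_y)$.*

*Proof.* It suffices to treat $\Omega=\Omega^1$ and then divide by $J$. Put
$$D_i=L\times_{\operatorname{At}(E)}Q_i=\{(x,u):u\text{ lifts }\ell_x\},$$
with the componentwise bracket and the pairing of $Q_i$. This is an extension of $L$ by $\Omega^1$ satisfying (E4). Define
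$$f*(x,u)=\big(fx,\ fu+\rho(f,x)\big),\qquad\rho(f,x)=r(\varphi_{df},e_x)-d(xf).\tag{7}$$
By (A3), the result lies in $D_i$. Axiom (E5) and the identity $1*v=v$ are clear.

For (E1), we must compute $f\rho(g,x)+\rho(f,gx)-\rho(fg,x)$. By (R1) and (A1), its $r$-terms sum to $x(f)\,dg$. The remaining terms give
$$-f\,d(xg)-d(g\,xf)+d(x(fg))=x(g)\,df.$$
So (E1) holds with $c=1$.

For (E2), let $(y,v)\in D_i$. By (R2), (A2) and (A1),
$$\langle\rho(f,x),v\rangle=[y,x](f)-y(xf)=-x(yf).$$

For (E3), use (R3), (A2) and $[u,d(yf)]=d(y(xf))+d([x,y]f)$. They give
$$[u,\rho(f,y)]=\rho(xf,y)+\rho(f,[x,y]).$$
Adding $[u,fv]=x(f)v+f[u,v]$ proves (E3).

The maps $\Phi_{ij}$ are $\mathcal O$-linear, fix $\Omega^1$ and preserve $r$. They therefore preserve (7) and make $(D_i)$ a $z(E)$-twisted vertex extension. Its form on $\mathfrak g$ is read off from the pairing on $S$. ∎

## 5. Proof of Theorem A

### The adjoint complex in case (a)

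It suffices to treat $L=T$ and then compose with the anchor. This also gives $\ell|_{\mathfrak g}=0$.

The conormal sequence identifies $\mathcal H^0(E)=T$ and $\mathcal H^0(E^\vee)=\Omega^1$. These identifications define $e_x$ and $\varphi_\omega$, and (A1) holds.

Lift $x\in T$ locally to a vector field $\xi$ on $Y$. It preserves $I$, so its Lie derivative acts on $E$ and commutes with $\delta$. Two lifts differ by a sum of fields $f\eta$ with $f\in I$. Such a field acts by
$$\zeta\mapsto-\zeta(f)\,\eta\quad\text{on }E^0,\qquad\lambda\mapsto-\lambda(f)\,\delta\eta\quad\text{on }E^1.$$
This is $-(\delta h+h\delta)$ for $h(\lambda)=\lambda(f)\eta$. We therefore obtain a well-defined Lie algebra map $\ell:T\to\operatorname{At}(E)$ satisfying (A2).

For $f\in\mathcal O_Y$, the operator $\mathcal L_{f\xi}-f\mathcal L_\xi$ is $\zeta\mapsto-\zeta(f)\xi$ on $E^0$ and zero on $E^1$. This proves (A3).

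It remains to prove admissibility. Choose étale coordinates $y_p$ on $Y$ and elements $f_a\in I$ giving a basis of $I/I^2$. Then $\delta=(\partial_pf_a)$. Let $h:E^1\to E^0$ satisfy $h\delta=0$ and $\delta h=0$, and lift its entries $h_{pa}$ to $\mathcal O_Y$. Summing over repeated indices, we can write
$$h_{pa}\,\partial_qf_a\equiv u_{pqb}f_b,\qquad(\partial_pf_c)\,h_{pa}\equiv w_{cab}f_b\pmod{I^2}.\tag{8}$$
Compute $(\partial_pf_c)h_{pa}\partial_qf_a$ from each of these congruences. Since the $f_b$ are a basis of $I/I^2$, comparing coefficients gives
$$u_{pqb}\,\partial_pf_c\equiv w_{cab}\,\partial_qf_a\pmod I.$$
Apply $\partial_p$ to the first congruence in (8), sum over $p$, and use the last congruence with $c=b$:
$$h_{pa}\,\partial_p\partial_qf_a\equiv(w_{bab}-\partial_ph_{pa})\,\partial_qf_a\pmod I.$$
Consequently
$$\operatorname{str}(d\delta\cdot h)=-h_{pa}(\partial_p\partial_qf_a)\,dy_q=-(w_{bab}-\partial_ph_{pa})\,df_a=0\quad\text{in }\Omega^1_X.$$

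### The adjoint complex in case (b)

For an $\mathcal O$-module $G$, let $\operatorname{At}(G)$ be the Lie algebroid of pairs $(x,P)$, where $x\in T$, $P\in\mathcal End_k(G)$ and $P(fs)=fPs+x(f)s$.

**Lemma 5.** *If $E\to G$ is a finite resolution by vector bundles, then $E$ is admissible and $\operatorname{At}(E)\to\operatorname{At}(G)$ is an isomorphism.*

*Proof.* Work on an affine open set where $E$ is free. To lift $(x,P)$ to $E$, proceed downward from degree zero. Choose the values on a basis using exactness, and extend by the Leibniz rule. At each step the failure to commute with the differential is $\mathcal O$-linear and vanishes on a basis, so it is zero. Two lifts differ by an $\mathcal O$-linear chain map inducing zero on $G$, and such a map is null-homotopic.

Since $\mathcal H^{-1}\mathcal End(E)=\mathcal Ext^{-1}(G,G)=0$, any $h$ as in (5) is locally $\delta m-m\delta$ with $m$ of degree $-2$. Then
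$$\operatorname{str}(d\delta\cdot h)=\operatorname{str}\big((d\delta\cdot\delta+\delta\cdot d\delta)m\big)=\operatorname{str}(d(\delta^2)\,m)=0.\qquad\blacksquare$$

Take $G=L$. Then $\mathcal H^0(E)=L$ and $\mathcal H^0(E^\vee)=L^*$. Set
$$e_x=x,\qquad\varphi_\omega(y)=\iota_y\omega,\qquad\ell_x=(\pi x,[x,-]).$$
Conditions (A1) and (A2) are immediate. Condition (A3) is the identity $[fx,y]=f[x,y]-y(f)x$.

### Conclusion

In both cases, Proposition 4 gives a $z(E)$-twisted vertex extension $D$ with form $-\kappa_E$. Its members $D_i$ prove part 1.

The functors $V\mapsto V\boxplus(-D)$ and $Q\mapsto Q\boxplus D$ are mutually inverse, because $D\boxplus(-D)$ is canonically split. This proves part 2.

The existence of $D$ says that both $\mathsf V$ and $\mathsf V^{-\kappa_E}$ have class $\pi^*\mathrm{ch}_2(E)$, in their respective groups. The first statement is part 3.

Finally, $\boxplus D_i$ identifies $\mathsf C^{\kappa+\kappa_E}$ with $\mathsf V^\kappa$ over $U_i$. When these stacks are locally nonempty, Baer sum identifies $\mathsf V^\kappa$ with the contracted product of the $\mathsf C^0$-torsors $\mathsf V^{-\kappa_E}$ and $\mathsf C^{\kappa+\kappa_E}$. Their classes add, which proves part 4. ∎

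## 6. Proof of Theorem B

For a smooth projective complex variety $M$, both maps
$$\mathbb H^2(M,\mathcal B)\to\mathbb H^4(M,\Omega^{\ge2})\to H^4(M,\mathbb C)\tag{9}$$
are injective. The first is injective because $\mathcal B[-2]=\tau_{\le3}\Omega^{\ge2}$. The second is injective by Hodge theory.

For a complete intersection, $\mathrm{ch}_2(\mathbb T_X)$ is the restriction of
$$\mathrm{ch}_2(T_{\mathbb P^N})-\sum_a\mathrm{ch}_2(\mathcal O(d_a))=\Big(N+1-\sum_a d_a^2\Big)\,\mathrm{ch}_2(\mathcal O(1)).$$
By (9), this equality holds in $\mathbb H^2(\mathbb P^N,\mathcal B)$. Theorem A now gives sufficiency in part 1. Necessity follows from the next lemma.

**Lemma 6.** *Let $X$ be a normal projective l.c.i. variety of dimension $n\ge2$, and let $A$ be an ample divisor. If $X$ has an exact vertex algebroid, then $\mathrm{ch}_2(\mathbb T_X)\cdot A^{n-2}=0$. The converse holds when $n=2$.*

*Proof.* Write $z(\mathbb T_X)=(H_{ij},B_{ijk})$. Since $X$ is reduced, the conormal sequence is a locally free resolution of $\Omega^1$ of length one.

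The sheaf $T$ is reflexive, so it is maximal Cohen–Macaulay at points of codimension at most two. As $X$ is Gorenstein, $\mathcal Ext^1(T,\mathcal O)$ and $\mathcal Ext^2(T,\mathcal O)$ vanish on an open set $U$ whose complement has codimension at least three. The resolution then gives $\mathcal Ext^1(T,\Omega^1)|_U=0$.

Suppose an exact vertex algebroid exists. Theorem A gives a $(-z(\mathbb T_X))$-twisted Courant extension $(Q_i,\Phi_{ij})$ of $(T,\Omega^1)$. After refining the cover of $U$, choose $\mathcal O$-linear splittings $s_i:T\to Q_i$. The maps $m_{ij}=\Phi_{ij}s_i-s_j:T\to\Omega^1$ satisfy
$$(m_{ij}+m_{jk}-m_{ik})(x)=\iota_xB_{ijk}.$$
So the alternating forms $\frac12(\iota_ym_{ij}(x)-\iota_xm_{ij}(y))$ have coboundary $(B_{ijk})$. Thus $[B_{ijk}]$ vanishes in $H^2(U,\Omega^{[2]})$, where $\Omega^{[2]}=(\wedge^2T)^*$ is the direct image of the sheaf of $2$-forms on the smooth locus.

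Let $\Sigma$ be the intersection of $n-2$ general members of a very ample multiple of $A$. By Bertini, $\Sigma$ is a normal surface contained in $U$. It meets $\operatorname{Sing}X$ in a finite set and is smooth elsewhere. Restricting forms shows that $[B_{ijk}]$ vanishes in $H^2(\Sigma,\Omega^{[2]}_\Sigma)$.

The map $\Omega^2_\Sigma\to\Omega^{[2]}_\Sigma=\omega_\Sigma$ is an isomorphism outside a finite set. Hence
$$H^2(\Sigma,\Omega^2_\Sigma)\cong H^2(\Sigma,\omega_\Sigma)\cong\mathbb C.$$
For a resolution $\widetilde\Sigma\to\Sigma$, the pullback to $H^2(\widetilde\Sigma,\Omega^2)$ is nonzero on $\mathrm{ch}_2(\mathcal O(A))$, so it is an isomorphism. Therefore $[B_{ijk}]$ vanishes on $\Sigma$ exactly when $\mathrm{ch}_2(\mathbb T_X)\cdot\Sigma=0$. This proves necessity.

Now let $n=2$ and suppose this number is zero. By the preceding paragraph, on an affine cover we have $B_{ijk}=C_{ij}+C_{jk}-C_{ik}$ for some $2$-forms $C_{ij}$.

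The sheaf $\Omega^1$ is locally free away from finitely many points, and has positive depth at those points by Auslander–Buchsbaum. It is therefore torsion-free. Every $3$-form $H$ is torsion, so $\iota_y\iota_xH=0$, and twisting by $H$ has no effect. The maps $e^{-C_{ij}}\Phi_{ij}$ thus glue the $D_i$ to an exact vertex algebroid. ∎

For an l.c.i. surface, Riemann–Roch [Fu, Corollary 18.3.1] gives $12\chi(\mathcal O_X)=K_X^2+c_2(\mathbb T_X)$. Hence
$$\deg\mathrm{ch}_2(\mathbb T_X)=\tfrac12\big(K_X^2-2c_2(\mathbb T_X)\big)=\tfrac32\big(K_X^2-8\chi(\mathcal O_X)\big).$$
Part 2 follows from Lemma 6. ∎

## 7. Proof of Theorem C

A flat $L$-connection on a module $G$ is a morphism of Lie algebroids $L\to\operatorname{At}(G)$.

**Lemma 7.** *Let $X$ be a smooth projective complex variety. If a coherent sheaf $G$ has a flat $L$-connection, then $\pi^*(t\,\mathrm{ch}_2(G))=0$ in $\mathbb H^2(X,\mathcal C)$ for every $t\in\mathbb C$.*

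*Proof.* Assume $t\ne0$, and choose a finite resolution $F\to G$ by vector bundles. Lemma 5 and Proposition 3 give a $z(F)$-twisted Courant extension of $\operatorname{At}(G)$. Pull it back along the connection and multiply by $t$. The trivial torsor $\mathsf C$ then contains a $tz(F)$-twisted object. ∎

The bracket defines a flat $L$-connection on $T/L$, the Bott connection. Consequently the annihilator of $T/L$ is stable under $L$. In characteristic zero, the minimal primes over an ideal stable under a derivation are also stable [Se]. So for each reduced irreducible component $Z_a$ of $Z$, both $I_{Z_a}$ and $\mathcal O_{Z_a}$ have flat $L$-connections.

*Part 1.* If $Z_a$ has codimension two, then $\mathrm{ch}_2(\mathcal O_{Z_a})=[Z_a]$. By (9), a relation $\mathrm{ch}_2(T)=\sum t_a[Z_a]$ in $H^4(X,\mathbb C)$ already holds in $\mathbb H^2(X,\mathcal B)$. Lemma 7 and Theorem A(3) then give a vertex extension.

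Conversely, a vertex extension restricts to an exact vertex algebroid on $X\setminus Z$. By [GMS], $\mathrm{ch}_2(T)$ vanishes there. The kernel of $H^4(X,\mathbb C)\to H^4(X\setminus Z,\mathbb C)$ is the image of $H_{2\dim X-4}(Z,\mathbb C)$. This image is spanned by the classes of the codimension-two components.

*Part 2.* The space $H^4(\mathbb P^n,\mathbb C)$ is one-dimensional, and $\mathrm{ch}_2(T)\ne0$. So part 1 settles the case $\operatorname{codim}Z\ge2$, including $Z=\emptyset$. In the remaining cases, by Lemma 7, it suffices to find a line bundle of nonzero degree with a flat $L$-connection.

If $Z$ has a divisorial component $Z_a$, take $I_{Z_a}$. If $T/L$ has rank $s>0$, take $(\wedge^s(T/L))^{**}$. Its degree is at least $s$, because $T(-1)$ is globally generated. ∎

## 8. Proof of Proposition D

Let $\mathfrak n$ be the maximal ideal of $\mathbb C[s,t]/(s,t)^2$. Then $T=\mathfrak{gl}(\mathfrak n)$ and $\mathfrak nT=0$. Suppose a vertex extension exists, for any $\Omega$. Choose lifts $\tilde x$ of the elements $x\in T$, and let $\lambda(x,y)$ be the constant term of $\langle\tilde x,\tilde y\rangle$.

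For $f\in\mathfrak n$, the element $f*\tilde x$ lies in $\Omega$. It therefore equals $dp$ modulo $\mathfrak n\,d\mathfrak n$, for some $p\in\mathfrak n$. Since $\mathfrak n\,d\mathfrak n$ pairs to zero with $T$, axiom (E2) gives
$$y(p)=\lambda(x,y)f-x(y(f))\qquad\text{for all }y\in T.$$
Taking $y=\mathrm{id}$ gives $p=\lambda(x,\mathrm{id})f-x(f)$. Substituting back, we get
$$[x,y]=\lambda(x,y)\,\mathrm{id}-\lambda(x,\mathrm{id})\,y\qquad\text{for all }x,y\in\mathfrak{gl}_2.$$
This is false for $x=E_{12}$ and $y=E_{21}$.

The second example is a cone computation of the kind used by Nekrasov [Ne]. The punctured cone $X^\circ$ is a $\mathbb C^\times$-bundle over $\mathbb P^2\times\mathbb P^2$. If $a,b$ are the hyperplane classes, then $\mathrm{ch}_2(T_{X^\circ})$ is the pullback of $\frac32(a^2+b^2)$. By the Gysin sequence, the kernel of pullback on $H^4$ is spanned by $a^2+ab$ and $ab+b^2$. Hence $\mathrm{ch}_2(T_{X^\circ})\ne0$.

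Every neighbourhood $U$ of the vertex contains a small link, which is a deformation retract of $X^\circ$. So the class remains nonzero on $U\cap X^\circ$. By [GMS], that smooth variety has no exact vertex algebroid, and therefore $U$ has no vertex algebroid with Lie algebroid $T$. ∎
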